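\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}
\usepackage[left=2.2cm, top=2.45cm,bottom=2.45cm,right=2.2cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bc}{\mathbf c}
\newcommand{\sm}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{\mathfrak i}
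\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\todistr}{\overset{d}{\underset{n\to\infty}\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Limit theorems for random polytopes]{Universal limit theorems for random polytopes in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1,\ldots,X_N$ be independent random points with a common log-concave distribution on $\R^n$, for instance the uniform distribution on an arbitrary convex body, and suppose that $n/N\to\alpha\in(0,1)$. We prove that the volume of their convex hull equals a deterministic multiple of the square root of the sample covariance determinant, up to a relative error that vanishes in probability. As a consequence, the volume is asymptotically log-normal. The variance of its logarithm is $\frac12\log\frac1{1-\alpha}-\frac\alpha2+\frac\alpha{4n}\Var|X_1|^2+o(1)$, where $|X_1|$ is measured in isotropic position. The results also cover the Beta and the spherical model.
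\end{abstract}

\maketitle

\section{Introduction}

The convex hull of $N$ independent random points in $\R^n$ is a basic object of stochastic geometry. When $n$ is fixed and $N\to\infty$, its volume is known to satisfy a central limit theorem in many situations; see Reitzner \cite{Reitzner} for smooth convex bodies and B\'ar\'any and Vu \cite{BV} for Gaussian points. Applications in statistics and compressed sensing lead to a different regime, in which $n$ and $N$ are large and of the same order \cite{DT}. The polytope then has exponentially many facets, and a single point influences a positive fraction of them. The localization arguments used in fixed dimension no longer apply.

Fluctuation results in growing dimension have concentrated on simplices. Grote, Kabluchko and Th\"ale \cite{GKT} obtained normal and log-normal limits for the volume in the Gaussian, the Beta and the spherical model. Product measures and $\ell_p$-balls were treated in \cite{ABG}, building on the work of Nguyen and Vu \cite{NV}, and rotation invariant and elliptical distributions in \cite{HJP,GHT}. All these papers use that the volume of a simplex is a determinant. With more than $n+1$ points this description is lost, and the results we found in the literature concern expectations or the exponential scale. For example, Dafnis, Giannopoulos and Tsolomitis \cite{DGT} estimate the $n$th root of the volume of symmetric convex hulls up to constant factors, B\"or\"oczky, Lugosi and Reitzner \cite{BLR} study the expected number of facets of Gaussian polytopes, and Paouris, Pivovarov and Valettas \cite{PPV} prove concentration of the volume radius of random projections.

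In this paper we determine the limit law of the volume itself when $n/N\to\alpha\in(0,1)$, for points in an \emph{arbitrary} convex body and, more generally, for every log-concave distribution. We assume neither symmetry nor independence of coordinates, and no exact formula for the moments is available. The reason why a limit theorem exists in this generality is that the determinant reappears asymptotically: the volume of the polytope, divided by the square root of the determinant of the sample covariance matrix, has vanishing relative fluctuations. The limit is log-normal, and the distribution of the points enters its variance through a single number, the variance of the squared norm.

The paper is organized as follows. Section 2 introduces the class of distributions and states the results. In Section 3 we use cumulants to show that the coordinate of a random point in a typical direction is almost Gaussian and almost independent of every orthogonal coordinate. Section 4 combines this with first and second moment computations to locate the surface area measure of the polytope, up to exponentially small errors. Section 5 converts this rough information into the sharp comparison with the determinant. The argument is a geometric version of the cavity method for spin glasses \cite{Talagrand}, in which Minkowski's relation for facet normals closes the equations. Section 6 contains the central limit theorem.

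\section{Models and main results}

\subsection{The distributions}
Fix $\kappa\geq1$. We denote by $\cP_n(\kappa)$ the class of distributions of random vectors $X$ in $\R^n$ with mean zero, identity covariance matrix and the following two properties.
\begin{itemize}
\item[(P)] $\Var f(X)\leq\kappa\,\E|\nabla f(X)|^2$ for all locally Lipschitz functions $f$.
\item[(L)] All two-dimensional marginals of $X$ are log-concave.
\end{itemize}
After an affine normalization, the following models belong to such a class.
\begin{itemize}
\item[(a)] The \emph{Gaussian model}, with $\kappa=1$.
\item[(b)] The \emph{Beta model}, with density proportional to $(1-|x|^2)^{(\nu-2)/2}$ on the unit ball, $\nu>0$, and the \emph{spherical model}, which corresponds to $\nu=0$. Here (L) holds for $n\geq4$. Each coordinate has variance $1/(n+\nu)$, and the associated Jacobi or Laplace--Beltrami operator has spectral gap $n+\nu-1$, so we may take $\kappa=2$.
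\item[(c)] Every \emph{log-concave distribution} with a density. Property (L) follows from Pr\'ekopa's theorem. That every isotropic log-concave distribution satisfies (P) with an absolute constant $\kappa$ is the Kannan--Lov\'asz--Simonovits conjecture, proved in the recent preprints \cite{BKL,BK}.
\end{itemize}
The preprints \cite{BKL,BK} are needed only for item (c) and Corollary \ref{cor:bodies}.

\subsection{Limit theorems for the volume}
Throughout, $\mu_n\in\cP_n(\kappa)$ and $N=N(n)$ satisfies $n/N\to\alpha\in(0,1)$. Let $X,X_1,\ldots,X_N$ be independent with distribution $\mu_n$. We write $\cV$ and $\cS$ for the volume and the surface area of $K=\conv(X_1,\ldots,X_N)$, and
$$
\bar X=\frac1N\sum_{i=1}^NX_i,\qquad \widehat\Sigma=\frac1N\sum_{i=1}^N(X_i-\bar X)(X_i-\bar X)^T .
$$
Let $Z\sim\cN(0,1)$, with density $\varphi$ and distribution function $\Phi$, and let $b>0$ be the unique solution of $\alpha b\,\Phi(b)=(1-\alpha)\varphi(b)$.

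\begin{theorem}[Volume and determinant]\label{thm:det}
As $n\to\infty$, the following hold.
\begin{itemize}
\item[(a)] $\Var\big(\log\cV-\frac12\log\det\widehat\Sigma\big)\to0$.
\item[(b)] In probability, $\sqrt n\,\cV^{1/n}\to\sqrt{2\pi e}\;b\,\big(\Phi(b)/(1-\alpha)\big)^{1/\alpha}$ and $n\cV/\cS\to b$.
\end{itemize}
\end{theorem}

\begin{theorem}[Log-normal limit theorem]\label{thm:clt}
Put $\beta_n=\frac1n\Var|X|^2$ and
$$
\sigma_n^2=\frac12\log\frac1{1-\alpha}-\frac\alpha2+\frac{\alpha\beta_n}4 .
$$
Then $\Var\log\cV=\sigma_n^2+o(1)$ and
$$
\frac{\log\cV-\E\log\cV}{\sigma_n}\todistr Z .
$$
\end{theorem}

By (P) we have $0\leq\beta_n\leq4\kappa$, so $\sigma_n$ is bounded away from $0$ and $\infty$. An affine map changes $\log\cV$ by an additive constant. Item (c) above therefore gives the following result.

\begin{corollary}[Arbitrary convex bodies]\label{cor:bodies}
For each $n$, let $X_1,\ldots,X_N$ be independent and uniformly distributed in a convex body $D_n\subset\R^n$, where $n/N\to\alpha\in(0,1)$. Then Theorems \ref{thm:det}(a) and \ref{thm:clt} hold, with $\beta_n$ computed for the affine image of $D_n$ that has mean zero and identity covariance matrix.
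\end{corollary}

\begin{remark}
We have $\beta_n=2$ in the Gaussian model, $\beta_n=4/5$ for the cube, and $\beta_n\to0$ for the ball, the sphere and the Beta model with fixed $\nu$. In the first and the last case $\sigma_n^2$ tends to $\frac12\log\frac1{1-\alpha}$ and $\frac12\log\frac1{1-\alpha}-\frac\alpha2$, respectively. The same expressions were found in \cite{GKT} for simplices of dimension $\alpha n$. Our proofs give no rate of convergence, and they do not cover $\alpha\in\{0,1\}$.
\end{remark}

\subsection{Conventions and elementary estimates}
Constants $c,C>0$ depend only on $\alpha$, $\kappa$ and the parameters fixed before them. All estimates are meant for sufficiently large $n$. We put $\hat x=(x,1)\in\R^{n+1}$ and
$$
M=\sum_{i=1}^N\hat X_i\hat X_i^T,\qquad R=\log\cV-\tfrac12\log\det M .
$$
Since $\det M=N^{n+1}\det\widehat\Sigma$, Theorem \ref{thm:det}(a) asserts that $\Var R\to0$.

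The variable $R$ is unchanged if the same invertible affine map is applied to all points. Hence it is a continuous function on a Grassmannian, and it is bounded for fixed $n$. Replacing $X$ by $\sqrt{1-\delta^2}X+\delta G$, with $G$ an independent standard Gaussian vector, preserves $\cP_n(\kappa)$. Letting $\delta\downarrow0$ for each $n$, we see that it suffices to prove Theorem \ref{thm:det} when $\mu_n$ has a smooth positive density. We assume this in Sections 3--5. In particular, $K$ is almost surely simplicial.

Property (P) passes to product measures, and it implies
\begin{equation}\label{eq:Lp}
\|f-\E f\|_p\leq C_p\,\||\nabla f|\|_p,\qquad p\geq2,
\end{equation}
see \cite{Milman}. We use three standard facts about isotropic log-concave densities on $\R$ and $\R^2$, taken to be upper semicontinuous; see \cite{LV,CS,Bobkov}.
\begin{itemize}
\item[(F1)] They are bounded by $Ce^{-c|x|}$, and in dimension one also by $1$.
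\item[(F2)] They form a weakly compact set. If $p_n\to p$ weakly, then all moments converge, $p_n\to p$ pointwise off the boundary of the support of $p$, and $\limsup p_n(x_n)\leq p(x)$ whenever $x_n\to x$. If $p$ is continuous, the convergence is uniform.
\item[(F3)] In dimension one, the density is a concave function of the distribution function.
\end{itemize}

The first lemma is a net argument of the kind used in \cite{LPRT}. It does not require the points to have the same distribution. Define
$$
\omega=\min_{z\in\S^n}\frac1N\sum_{i=1}^N|\la\hat X_i,z\ra| .
$$

\begin{lemma}\label{lem:inradius}
Let the $X_i$ be independent with distributions in $\cP_n(\kappa)$. There is $\omega_0>0$ such that $\P(\omega\leq\eps)\leq\eps^{cn}$ for $\eps\leq\omega_0$. In particular, $\E\omega^{-p}\leq C_p$ for every $p$. Moreover,
\begin{equation}\label{eq:inradius}
M\succeq N\omega^2I,\qquad K\supset\bar X+\tfrac\omega2B^n,\qquad n\cV\geq\tfrac\omega2\cS,
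\end{equation}
where $B^n$ is the unit ball.
\end{lemma}

\begin{proof}
Write $\|z\|$ for the seminorm in the definition of $\omega$. For a unit vector $z$, (F1) gives $\P(|\la\hat X_i,z\ra|\leq y)\leq Cy$ and $\E e^{c|\la\hat X_i,z\ra|}\leq2$. The exponential Markov inequality yields $\P(\|z\|\leq2\eps)\leq(C\eps)^N$. With a $\frac12$-net it also yields $\P(\max_z\|z\|>T)\leq5^{n+1}2^Ne^{-cTN/2}$. Take $T=\log(1/\eps)$ and an $\eps/T$-net. Then
$$
\P(\omega\leq\eps)\leq(3T/\eps)^{n+1}(C\eps)^N+5^{n+1}2^N\eps^{cN/2},
$$
which proves the first claim because $N-n\geq cn$.

The first relation in \eqref{eq:inradius} is the Cauchy--Schwarz inequality. For a unit vector $v$, the numbers $\la X_i-\bar X,v\ra$ sum to zero and their mean absolute value is at least $\omega$. Their maximum is therefore at least $\omega/2$. This gives the second relation, and the third follows from it.
\end{proof}

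For an $n$-element set $I$ of indices let $J_I=(n-1)!\Vol_{n-1}(\conv(X_i:i\in I))$. For $\delta>0$ let $\Omega_\delta$ be the event that $J_I\leq e^{\delta n}\sqrt{n!}$ for all $I$ and $|X_i|\leq n^2$ for all $i$.

\begin{lemma}\label{lem:truncation}
For fixed $p\geq2$ we have $\E J_I^p\leq e^{o(n)}(n!)^{p/2}$. For all $\delta,A>0$ we have $\P(\Omega_\delta^c)\leq e^{-An}$.
\end{lemma}

\begin{proof}
If $P$ is an orthogonal projection of rank $k$ in $\R^{n+1}$, then $\E|P\hat X|^2=k$, so $\||P\hat X|\|_p\leq\sqrt k+C_p$ by \eqref{eq:Lp}. Now $J_I$ is at most the volume of the parallelotope spanned by the vectors $\hat X_i$, $i\in I$. Writing this volume as a product of successive distances gives $\|J_I\|_p\leq\prod_{k=2}^{n+1}(\sqrt k+C_p)$. The second claim follows from Markov's inequality with $p$ large, a union bound over at most $2^N$ sets, and (F1).
\end{proof}

\section{Cumulants and typical directions}

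\subsection{Cumulant tensors}
That most marginals of a high-dimensional distribution are close to Gaussian is well known; see \cite{Klartag}, and \cite{HallLi} for conditional statements. We need a version that holds for all orthogonal directions at once. Let $\bc_k$ be the $k$th cumulant tensor of $X$. The iteration of (P) along Appell polynomials in the next proof also appears in \cite{BK}.

\begin{lemma}\label{lem:cumulants}
For $j,l\geq1$, the tensor $\bc_{j+l}$, viewed as an $n^j\times n^l$ matrix, has operator norm at most $C_{j+l}$. In particular, $\|\bc_k\|_\HS^2\leq C_k^2n$.
\end{lemma}

\begin{proof}
Define symmetric tensors $A_j(x)$ by $e^{\la\xi,x\ra}/\E e^{\la\xi,X\ra}=\sum_j\la A_j(x),\xi^{\otimes j}\ra/j!$. For $j\geq1$ and symmetric $T$ we have $\E A_j(X)=0$ and $\partial_i\la T,A_j\ra=j\la T(e_i,\cdot),A_{j-1}\ra$. By (P) and induction, $\|\la T,A_j(X)\ra\|_2\leq\kappa^{j/2}j!\,\|T\|_\HS$. Thus the matrix $\E[A_j(X)\otimes A_l(X)]$ has bounded operator norm.

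Its generating function is $\exp(\Lambda(\xi+\xi')-\Lambda(\xi)-\Lambda(\xi'))$, where $\Lambda(\xi)=\log\E e^{\la\xi,X\ra}$. It is therefore a sum of tensor products of cumulants, indexed by the partitions of the $j+l$ indices all of whose blocks meet both groups. The partition with one block gives $\bc_{j+l}$, and the other terms are bounded by induction on $j+l$.
\end{proof}

Let $\sm$ denote the uniform probability measure on $\S^{n-1}$.

\begin{lemma}\label{lem:typical}
There are closed symmetric sets $\cT_n\subset\S^{n-1}$ with $\sm(\cT_n)\geq1/2$ and the following property. Put $\tau(\theta)=\max_{v\in\cT_n}\la\theta,v\ra$. If $u_n\perp\theta_n$ are unit vectors and $\tau(u_n)\to1$, then every subsequential limit of the law of $(\la X,u_n\ra,\la X,\theta_n\ra)$ is a product measure whose first factor is $\cN(0,1)$.
\end{lemma}

\begin{proof}
For $k\geq3$, view $\bc_k(v,\cdot)$ as an $n\times n^{k-2}$ matrix $D_k(v)=\sum_iv_iD_i$. By Lemma \ref{lem:cumulants}, both $\sum_iD_iD_i^T$ and $\sum_iD_i^TD_i$ have operator norm $O(1)$ and trace $O(n)$. For a standard Gaussian vector $G$, Wick's formula and the Cauchy--Schwarz inequality give
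$$
\E\tr\big(D_k(G)D_k(G)^T\big)^2\leq\Big\|\sum_iD_iD_i^T\Big\|_\HS^2+2\Big\|\sum_iD_i^TD_i\Big\|_\HS^2=O(n).
$$
Since $\E|G|^4\geq n^2$, it follows that $\int\|D_k(v)\|_\op^4\,\dd\sm=O(1/n)$. Let $\cT_n$ be the set where $\|D_k(v)\|_\op\leq n^{-1/8}$ for $3\leq k\leq k_n$. If $k_n\to\infty$ slowly enough, then $\sm(\cT_n)\geq1/2$.

The map $v\mapsto\|D_k(v)\|_\op$ is $C_k$-Lipschitz, so $\tau(u_n)\to1$ implies $\|D_k(u_n)\|_\op\to0$ for every $k\geq3$. In any limit law, all cumulants involving the first coordinate therefore vanish, except for its variance. By (F1), the limit law is determined by its cumulants.
\end{proof}

\subsection{Marginals near typical directions}
Let $\varphi_\theta$ and $\Phi_\theta$ be the density and the distribution function of $\la X,\theta\ra$. For orthogonal unit vectors $u,\theta$, let $p_{u,\theta}$ be the density of $(\la X,u\ra,\la X,\theta\ra)$. For $a>0$ put
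$$
Q_a(y,z)=\int_{-\infty}^zp_{u,\theta}(y,z')\,\dd z'+a\,p_{u,\theta}(y,z),\qquad \bar Q_\theta(a)=\sup_z\big(\Phi_\theta(z)+a\varphi_\theta(z)\big)\geq1 .
$$

\begin{lemma}\label{lem:marginals}
There is an absolute constant $c>0$ such that for all $\eta,A>0$ there is $\eps>0$ for which the following hold whenever $\tau(u)\geq1-\eps$ and $\theta\perp u$.
\begin{itemize}
\item[(a)] $Q_a(y,z)\leq\varphi(y)\bar Q_\theta(a)+\eta e^{-c|y|}$ for all $y,z$ and $a\leq A$.
\item[(b)] $\Var(\la X,\theta\ra\mid\la X,u\ra=h)\geq1-\eta$ for $|h|\leq A$.
\item[(c)] $|\varphi_u(y)-\varphi(y)|\leq\eta e^{-c|y|}$. If also $\tau(\theta)\geq1-\eps$, then $|p_{u,\theta}(y,z)-\varphi(y)\varphi(z)|\leq\eta e^{-c(|y|+|z|)}$.
\end{itemize}
\end{lemma}

\begin{proof}
If a claim fails, it fails along a sequence with $\tau(u_n)\to1$. By Lemma \ref{lem:typical} and (F2), we may assume that $p_{u_n,\theta_n}\to\varphi\otimes g$ weakly for an isotropic log-concave density $g$. In the second part of (c), Lemma \ref{lem:typical} also gives $g=\varphi$. Choose $c$ smaller than the exponent in (F1). Then (b) and (c) follow from (F1), (F2) and dominated convergence.

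In (a), (F1) allows us to assume $y_n\to y\in\R$, $z_n\to z\in[-\infty,\infty]$ and $a_n\to a$. By (F2),
$$
\limsup Q_{a_n}(y_n,z_n)\leq\varphi(y)\Big(\int_{-\infty}^zg+a\,g(z)\Big)\leq\varphi(y)\liminf\bar Q_{\theta_n}(a_n),
$$
which is a contradiction.
\end{proof}

\subsection{The weight of atypical directions}
The expected contribution of facets with normal $\theta$ will be governed by
$$
W(\theta)=\sup_h\varphi_\theta(h)^\alpha\Phi_\theta(h)^{1-\alpha}\in[c,1].
$$
For the Gaussian distribution, the supremum equals $W_0=\varphi(b)^\alpha\Phi(b)^{1-\alpha}$ and is attained only at $b$. Put $H=\alpha^{-\alpha}(1-\alpha)^{-(1-\alpha)}$, so that $\binom Nn=H^Ne^{o(n)}$, and let $\Psi=\Phi+\varphi/b$. Then
\begin{equation}\label{eq:Psi}
b^\alpha\Psi(b)=HW_0,\qquad\Psi(b)=\Phi(b)/(1-\alpha).
\end{equation}
Since $\Psi'(y)=\varphi(y)(1-y/b)$, the function $\Psi$ increases up to $b$ and decreases afterwards. Consequently, for every $A$ there is $c>0$ such that
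\begin{equation}\label{eq:gain}
\E\Psi(U)\leq(1-c)\Psi(b)\qquad\text{whenever $U$ has a density bounded by $A$.}
\end{equation}

\begin{lemma}\label{lem:atypical}
\begin{itemize}
\item[(a)] For every $\theta$ there is $a_\theta\in[c,C]$ with $a_\theta^{-\alpha}\bar Q_\theta(a_\theta)=HW(\theta)$.
\item[(b)] We have $\int W^N\dd\sm\leq e^{o(n)}W_0^N$, and for every $\eps>0$ there is $c>0$ such that
$$
\int_{\{\tau\leq1-\eps\}}W^N\,\dd\sm\leq e^{-cn}W_0^N .
$$
Both bounds remain true, uniformly in $u$, for the uniform probability measure on $\S^{n-1}\cap u^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (F3), the closed region below the curve $h\mapsto(\Phi_\theta(h),\varphi_\theta(h))$ is convex. Let $(x_*,y_*)$ maximize $x^{1-\alpha}y^\alpha$ on this region. Since $W(\theta)\geq c$, both coordinates lie in $[c,1]$. The tangent to the level curve at $(x_*,y_*)$ supports the region. In other words, $x+a_\theta y\leq x_*/(1-\alpha)$ on the region, with equality at $(x_*,y_*)$, where $a_\theta=\alpha x_*/((1-\alpha)y_*)$. This is the claim.

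(b) Fix $\tau_0>0$ with $\tau_0^\alpha\leq W_0/2$. We first show that
\begin{equation}\label{eq:Wtau}
W(\theta)\leq(1-c)\,\tau(\theta)^{-\alpha}W_0\qquad\text{if }\tau_0\leq\tau(\theta)\leq1-\eps .
\end{equation}
Consider a sequence of such directions with $\tau(\theta)\to\tau$, and decompose $\theta$ along a nearest point of $\cT_n$. By Lemma \ref{lem:typical}, along a subsequence $\la X,\theta\ra$ converges in law to $\tau Z+\sqrt{1-\tau^2}\,Y$, where $Y$ is independent of $Z$ and has density at most $1$. By (F2) and \eqref{eq:gain}, uniformly in $h$,
$$
\Phi_\theta(h)+\frac\tau b\varphi_\theta(h)\longrightarrow\E\Psi\Big(\frac{h-\sqrt{1-\tau^2}\,Y}\tau\Big)\leq(1-c)\Psi(b).
$$
The inequality $x+y\geq Hx^{1-\alpha}y^\alpha$ and \eqref{eq:Psi} now give \eqref{eq:Wtau}.

By L\'evy's isoperimetric inequality, $\sm(\tau\leq x)\leq x^{n-1}$ for $0\leq x\leq1$. Thickening a subset of $\S^{n-1}\cap u^\perp$ by the angle $1/n$ shows that the corresponding measure on this subsphere is at most $C\sqrt n\,(x+1/n)^{n-1}$. On $\{\tau\leq\tau_0\}$ we use $W\leq1$. We cut $[\tau_0,1-\eps]$ into intervals of length at most $1/n$ and use \eqref{eq:Wtau} on each of them. There the factor $\tau^{-\alpha N}$ cancels against the measure up to $e^{o(n)}$, and the factor $(1-c)^N$ remains. This proves the second bound. The first follows because, by Lemma \ref{lem:marginals}(c), $W$ is arbitrarily close to $W_0$ on $\{\tau\geq1-\eps\}$ when $\eps$ is small.
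\end{proof}

\section{The distribution of the surface area}

\subsection{Regular facets}
A facet $F$ of $K$ has an area $|F|$, an outer unit normal $u_F$ and a height $h_F$, so that it lies in the hyperplane $\la x,u_F\ra=h_F$. We call a pair $(u,h)$, and the corresponding facet, \emph{$\eps$-regular} if $\tau(u)\geq1-\eps$ and $|h-b|\leq\eps$. Let $\cS_\eps$ be the total area of the $\eps$-regular facets, and define
$$
\pi=\frac1\cS\sum_F|F|\,\delta_{(u_F,h_F)},\qquad\Theta=|\S^{n-1}|\,(HW_0)^N .
$$

\begin{theorem}[Surface area measure]\label{thm:surface}
For every $\eps>0$ there is $c>0$ such that the following hold with probability at least $1-e^{-cn}$.
\begin{itemize}
\item[(a)] $e^{-\eps n}\Theta\leq\cS\leq e^{\eps n}\Theta$.
\item[(b)] $\cS_\eps\geq(1-e^{-cn})\cS$.
\item[(c)] $(\pi\otimes\pi)(|\la u,u'\ra|>\eps)\leq e^{-cn}$.
\end{itemize}
\end{theorem}

The proof rests on two moment estimates. We first note that a single facet is negligible on the scale $\Theta$:
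\begin{equation}\label{eq:single}
\sqrt{n!}/(n-1)!\leq e^{-cn}\Theta .
\end{equation}
By Stirling's formula, this amounts to $\max_hHe^{-\alpha h^2/2}\Phi(h)^{1-\alpha}>1$. If $\alpha>1/2$, take $h=0$. If $\alpha\leq1/2$, take $h\geq0$ with $1-\Phi(h)=\alpha$ and use $1-\Phi(h)\leq\frac12e^{-h^2/2}$.

\subsection{First moments}

\begin{lemma}\label{lem:first}
For every $\eps>0$ there is $c>0$ such that, for every $\delta>0$,
$$
\E[\cS_\eps\one_{\Omega_\delta}]\geq e^{-o(n)}\Theta,\qquad\E[\cS\one_{\Omega_\delta}]\leq e^{2\delta n+o(n)}\Theta,\qquad\E[(\cS-\cS_\eps)\one_{\Omega_\delta}]\leq e^{(2\delta-c)n}\Theta .
$$
\end{lemma}

\begin{proof}
Let $I=\{1,\ldots,n\}$ and let $\Gamma$ be a set of pairs $(u,h)$. The affine Blaschke--Petkantschin formula \cite[Section 7.2]{SW} gives
\begin{equation}\label{eq:BP}
\E\sum_{(u_F,h_F)\in\Gamma}|F|=\binom Nn\int_\Gamma\varphi_u(h)^n\Phi_u(h)^{N-n}\,\frac{\E_{u,h}J_I^2}{(n-1)!}\,\dd u\,\dd h .
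\end{equation}
Here $\dd u$ is spherical Lebesgue measure. Under $\E_{u,h}$ the points indexed by $I$ are conditioned to lie on the hyperplane and the others to lie below it. The indicator of $\Omega_\delta$ may be inserted on both sides, and then the last factor is at most $ne^{2\delta n}\one_{\{|h|\leq n^2\}}$.

The two upper bounds now follow from Lemma \ref{lem:atypical}(b). For the last one, choose $\eps'\leq\eps$ so small that, by Lemma \ref{lem:marginals}(c), $\varphi_u(h)^\alpha\Phi_u(h)^{1-\alpha}\leq(1-c)W_0$ whenever $\tau(u)\geq1-\eps'$ and $|h-b|>\eps$. Then apply Lemma \ref{lem:atypical}(b) with $\eps'$.

For the lower bound, take $\Gamma=\cT_n\times[b,b+1/n]$. Expanding the determinant shows that $\E_{u,h}J_I^2$ is $n!$ times the determinant on $u^\perp$ of $\Cov(X\mid\la X,u\ra=h)$. By Lemma \ref{lem:marginals}(b), the latter is at least $e^{-o(n)}$ on $\Gamma$. With Lemma \ref{lem:marginals}(c) we obtain $\E\cS_\eps\geq e^{-o(n)}\Theta$. Finally, Lemma \ref{lem:truncation}, \eqref{eq:single} and the Cauchy--Schwarz inequality give $\E[\cS\one_{\Omega_\delta^c}]\leq e^{-n}\Theta$.
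\end{proof}

\subsection{Second moments}

\begin{lemma}\label{lem:second}
\begin{itemize}
\item[(a)] For every $\eta>0$ there is $\eps_1>0$ such that $\E[\cS_{\eps_1}\cS\one_{\Omega_\delta}]\leq e^{(4\delta+\eta)n}\Theta^2$ for every $\delta>0$.
\item[(b)] For every $\eps>0$ there are $\eps_1,c>0$ such that, for every $\delta>0$,
$$
\E\Big[\one_{\Omega_\delta}\sum_{F\ \eps_1\text{-regular}}\ \sum_{F':\,|\la u_F,u_{F'}\ra|>\eps}|F||F'|\Big]\leq e^{(4\delta-c)n}\Theta^2 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:single} and Lemma \ref{lem:first}, the terms with $F=F'$ contribute at most $e^{(3\delta-c)n}\Theta^2$. Consider distinct facets, with vertex index sets $I\neq I'$ and hyperplanes $(u,h)$ and $(u',h')$. Write
$$
u'=tu+s\theta,\quad t=\cos\vartheta,\quad s=\sin\vartheta,\quad\theta\perp u,\qquad z_0=\frac{h'-th}s,\qquad z(y)=z_0+\frac ts(h-y).
$$
Then $\dd u'\,\dd h'=s^{n-1}\,\dd\vartheta\,\dd\theta\,\dd z_0$.

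The two hyperplanes solve the $2n$ equations $\la X_i,u\ra=h$, $i\in I$, and $\la X_i,u'\ra=h'$, $i\in I'$. The Jacobian of this system with respect to $(u,h,u',h')$ is $J_IJ_{I'}$. We apply the Kac--Rice formula \cite[Chapter 6]{AW}, that is, the coarea formula for the two projections of the solution manifold; compare \cite{HR} for the Gaussian case. On $\Omega_\delta$ we have $J_IJ_{I'}|F||F'|\leq n^2e^{4\delta n}$. Hence the contribution of $(I,I')$ is at most $n^2e^{4\delta n}$ times the integral, with respect to $\dd u\,\dd h\,\dd u'\,\dd h'$, of a product of $N$ factors. With $p=p_{u,\theta}$, the factor of the index $i$ is
\begin{align*}
&\frac1s\,p(h,z_0)&&\text{if }i\in I\cap I',&&\int_{-\infty}^{z_0}p(h,z)\,\dd z&&\text{if }i\in I\setminus I',\\
&\frac1s\int_{-\infty}^hp(y,z(y))\,\dd y&&\text{if }i\in I'\setminus I,&&\int_{-\infty}^h\int_{-\infty}^{z(y)}p(y,z)\,\dd z\,\dd y&&\text{otherwise}.
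\end{align*}

\emph{Almost parallel facets.} Let $m=|I\cap I'|\leq n-1$. The second and third factors are at most $\varphi_u(h)$ and $\varphi_{u'}(h')$, so the product is at most $C^ns^{-m}$. On $\Omega_\delta$ we have $|h|,|h'|\leq n^2$. If $m\geq1$, then also $|z_0|\leq n^2$, because $z_0=\la X_i,\theta\ra$ for a common vertex $X_i$.

Thus the terms with $m\geq1$ and $s\leq e^{-n^2}$ contribute at most $e^{4\delta n}C^ne^{-n^2}\Theta^2$. The terms with $m=0$ and $s\leq1/n$ contribute at most $e^{4\delta n}C^nn^{-n}\Theta^2$. Both are negligible, and we may restrict the integration to $s\geq e^{-n^2}$ and $|z_0|\leq2n^3$.

\emph{The remaining region.} Fix $I$ and $a>0$. The sum of the products over $I'$ is at most
\begin{equation}\label{eq:chernoff}
(as)^{-n}\,Q_a(h,z_0)^n\Big(\int_{-\infty}^hQ_a(y,z(y))\,\dd y\Big)^{N-n},
\end{equation}
because the products appear, multiplied by $(as)^n$, among the nonnegative terms in the expansion of the two powers. The factor $s^{-n}$ combines with $s^{n-1}$ to give $s^{-1}$, and $\int\dd\vartheta/s\leq Cn^2$ on our region. The integrations over $h$ and $z_0$ also cost only a power of $n$.

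Let $\eta'>0$ and take $a=a_\theta$ from Lemma \ref{lem:atypical}(a). If $(u,h)$ is $\eps_1$-regular and $\eps_1$ is small enough, Lemma \ref{lem:marginals}(a) bounds \eqref{eq:chernoff} by
\begin{equation}\label{eq:pairbound}
s^{-n}e^{\eta'n}\,W_0^N\,(HW(\theta))^N .
\end{equation}
Summing over $I$ and integrating with Lemma \ref{lem:atypical}(b) proves (a).

For (b), suppose that $|t|>\eps$. If $\tau(\theta)\geq1-\eps_2$, we take $a=1/b$ instead. By Lemma \ref{lem:marginals}(c), $Q_a(y,z)$ differs from $\varphi(y)\Psi(z)$ by an arbitrarily small multiple of $e^{-c|y|}$ when $\eps_1\leq\eps_2$ are small. Since $|t/s|>\eps$, inequality \eqref{eq:gain} gives
$$
\int_{-\infty}^h\varphi(y)\Psi(z(y))\,\dd y\leq(1-c)\Phi(h)\Psi(b),
$$
with $c$ independent of $z_0$, $t$, $\eps_1$ and $\eps_2$. By \eqref{eq:Psi}, we can therefore fix $\eps_2$ so that \eqref{eq:chernoff} is at most $s^{-n}e^{-cn}W_0^N(HW_0)^N$ for these $\theta$.

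For $\tau(\theta)<1-\eps_2$ we use \eqref{eq:pairbound}, and Lemma \ref{lem:atypical}(b) gives a factor $e^{-c'n}$ with $c'=c'(\eps_2)$. It remains to choose $\eps_1$ so small that $\eta'<c'/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}
We combine the second moment method with martingale concentration, a device due to Frieze \cite{Frieze}. Apply the Paley--Zygmund inequality to $\cS_{\eps_1}\one_{\Omega_\delta}$, using Lemmas \ref{lem:first} and \ref{lem:second}(a). This shows that, for every $\eta>0$,
\begin{equation}\label{eq:PZ}
\P(\cS\geq e^{-\eta n}\Theta)\geq e^{-\eta n}.
\end{equation}

For a convex body $L$ with support function $h_L$ and surface area measure $S_L$, we have
\begin{equation}\label{eq:addpoint}
\frac{\Vol(\conv(L\cup\{x\}))}{\Vol(L)}=1+\frac{\int(\la x,u\ra-h_L(u))_+\,\dd S_L(u)}{\int h_L\,\dd S_L}.
\end{equation}
For polytopes this is the decomposition of the added region into pyramids, and the general case follows by continuity.

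For $r>0$ put $\cV_r=\Vol(\conv(K\cup rB^n))$, and let $\xi_j\geq0$ be the amount by which $\log\cV_r$ decreases when $X_j$ is deleted. By \eqref{eq:addpoint}, $\E[e^{\xi_j}\mid X_i,\,i\neq j]\leq1+1/r$. The $j$th increment $d_j$ of the Doob martingale of $\log\cV_r$ is a difference of two conditional expectations of $\xi_j$. By Jensen's inequality, $\E[e^{|d_j|}\mid X_1,\ldots,X_{j-1}]\leq(1+1/r)^2$. Bernstein's inequality for martingales gives
\begin{equation}\label{eq:bernstein}
\P(|\log\cV_r-\E\log\cV_r|>\eps n)\leq e^{-c(r,\eps)n}.
\end{equation}

Let $\cE$ be the event that $\omega\geq\omega_0$ and $\max_i|X_i|\leq n^2$. Then $\P(\cE^c)\leq e^{-c_0n}$. On $\cE$, relations \eqref{eq:inradius} and \eqref{eq:addpoint} show that $\cS$, $\cV$ and the volume of $K'=\conv(K\cup\{0\})$ agree up to factors $n^C$. Also
$$
\conv(K\cup rB^n)\subset K'+rB^n\subset K'+\frac{2r}{\omega_0}(K'-\bar X).
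$$
Hence we can fix $r$ such that $|\log\cV_r-\log\cS|\leq\eps n$ on $\cE$. If $\eta$ is much smaller than $\eps$, $c_0$ and $c(r,\eps)$, then the event in \eqref{eq:PZ} meets $\cE$ outside the event in \eqref{eq:bernstein}. Therefore $\E\log\cV_r\geq\log\Theta-3\eps n$. Using \eqref{eq:bernstein} again, we get $\cS\geq e^{-5\eps n}\Theta$ with probability at least $1-e^{-cn}$. As $\eps$ is arbitrary, this proves the lower bound in (a).

The upper bound in (a) follows from Lemma \ref{lem:first} and Markov's inequality. For (b) and (c), apply Markov's inequality to the last bound of Lemma \ref{lem:first} and to Lemma \ref{lem:second}(b), with $\delta$ much smaller than the constants $c$ there. Then divide by the lower bound in (a), used with an equally small parameter. In (c), the pairs whose first facet is not $\eps_1$-regular are covered by (b).\qed

\begin{proof}[Proof of Theorem \ref{thm:det}(b)]
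We have $n\cV/\cS=\int h\,\dd\pi$. On $\cE$ all heights are bounded by $n^2$, so Theorem \ref{thm:surface}(b) gives $n\cV/\cS\to b$. The other limit follows from Theorem \ref{thm:surface}(a), \eqref{eq:Psi} and $|\S^{n-1}|^{1/n}\sim\sqrt{2\pi e/n}$.
\end{proof}

\section{Comparison with the determinant}

\subsection{The gradient of the log-volume}
We shall prove that $\E|\nabla R|^2\to0$, where the gradient is taken with respect to all $N$ points. Let $g_j$ be the gradient of $\log\cV$ with respect to $X_j$. Almost surely,
\begin{equation}\label{eq:gradient}
g_j=\frac1{n\cV}\sum_{F\ni X_j}|F|u_F=-\frac1{n\cV}\sum_{F\not\ni X_j}|F|u_F,
\end{equation}
where the second equality is Minkowski's relation $\sum_F|F|u_F=0$.

Consider the space of infinitesimal affine motions of the sample,
$$
\cA=\{(B\hat X_j)_{j\leq N}:B\in\R^{n\times(n+1)}\}\subset(\R^n)^N .
$$
Affine invariance of $R$ gives $\nabla R\perp\cA$. On the other hand, the gradient of $\frac12\log\det M$ with respect to $X_j$ consists of the first $n$ coordinates of $M^{-1}\hat X_j$. So this gradient belongs to $\cA$, and it is the orthogonal projection of $g=(g_j)_j$ onto $\cA$. We conclude that
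\begin{equation}\label{eq:orthogonal}
|\nabla R|=\operatorname{dist}(g,\cA),\qquad|\nabla\tfrac12\log\det M|^2\leq\tr M^{-1}\leq\omega^{-2}.
\end{equation}

To construct an element of $\cA$ close to $g$, put $w_0=\varphi(b)/\Phi(b)$ and $m_0=\Phi(b)-w_0\E(b-Z)_+$. Define
$$
w(u,h)=\frac{\Phi_u(h)-m_0}{\E(h-\la X,u\ra)_+}\quad\text{if $(u,h)$ is $\eps$-regular},\qquad w(u,h)=0\quad\text{otherwise}.
$$
By Lemma \ref{lem:marginals}(c), on regular pairs $w$ is arbitrarily close to $w_0$ when $\eps$ is small. We always take $\eps\leq1$ so small that $w\in[w_0/2,2w_0]$ there. The vectors
$$
a_j=\frac1{n\cV}\sum_F|F|\,w(u_F,h_F)\,(h_F-\la X_j,u_F\ra)\,u_F
$$
form an element $a$ of $\cA$. Put $e_j=g_j+a_j$ and $e=(e_j)_j$. Then $|\nabla R|\leq|e|$ by \eqref{eq:orthogonal}.

\subsection{Two inequalities for the overlap}
The size of $e$ is controlled by the mean square overlap of two facet normals,
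$$
q_N=\E\iint\la u,u'\ra^2\,\dd\pi\,\dd\pi ,
$$
and conversely. In the next lemma, $q_{N-1}$ refers to $N-1$ points with the same distribution $\mu_n$.

\begin{lemma}\label{lem:cavity}
\begin{itemize}
\item[(a)] For every $\eta>0$ and all sufficiently small $\eps$ we have $\E|e|^2\leq\eta Nq_{N-1}+\eta$.
\item[(b)] We have $Nq_N\leq C(1+\E|e|^2)$, with a constant $C$ that does not depend on $\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Mark with a prime the objects $K',\cV',\cS',\pi',\omega'$ formed without the point $X_j$. Facets containing $X_j$ contribute nothing to $a_j$. The other facets of $K$ are precisely those facets of $K'$ for which $\la X_j,u_F\ra<h_F$. By \eqref{eq:gradient},
$$
e_j=\frac{\cS'}{n\cV}\,Y(X_j),\qquad Y(x)=\int\psi_{u,h}(\la x,u\ra)\,u\,\dd\pi',\qquad\psi_{u,h}(y)=w(u,h)(h-y)_+-\one_{\{y<h\}}.
$$
Here $\cS'/(n\cV)\leq2/\omega'$ by \eqref{eq:inradius}, and the function $Y$ is independent of $X_j$. Write $\E_X$ for integration over $X$ with $K'$ fixed. Since $|\psi_{u,h}(y)|\leq C(1+|y|)$, we always have $\E_X|Y(X)|^2\leq C$. By Lemma \ref{lem:inradius}, events of exponentially small probability are therefore negligible. We may thus assume that $\omega'\geq\omega_0$ and that $K'$ satisfies the conclusions of Theorem \ref{thm:surface}.

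The weight $w$ was chosen so that $\E\psi_{u,h}(\la X,u\ra)=-m_0$ for every regular pair. Since $\int u\,\dd\pi'=0$, it follows that $|\E_XY(X)|\leq Ce^{-cn}$.

To bound the variance, replace the indicator in $\psi_{u,h}$ by the function that decreases linearly from $1$ to $0$ on $[h,h+n^{-3}]$. Call the resulting functions $\tilde\psi_{u,h}$ and $\tilde Y$. By (F1) and Jensen's inequality, $\E_X|Y(X)-\tilde Y(X)|^2\leq n^{-3}$. Applying (P) to each coordinate of $\tilde Y$ gives
\begin{equation}\label{eq:poincareY}
\E_X|\tilde Y(X)-\E_X\tilde Y(X)|^2\leq\kappa\iint\la u,u'\ra^2\,\E\big[\tilde\psi_{u,h}'(\la X,u\ra)\,\tilde\psi_{u',h'}'(\la X,u'\ra)\big]\,\dd\pi'\,\dd\pi',
\end{equation}
where $\tilde\psi_{u,h}'=-w(u,h)\one_{(-\infty,h)}+n^3\one_{(h,h+n^{-3})}$.

Suppose that both pairs are $\eps$-regular and $|\la u,u'\ra|\leq\eps$. The normalized component $\theta$ of $u'$ orthogonal to $u$ then satisfies $\tau(\theta)\geq1-3\eps$. By Lemma \ref{lem:marginals}(c), the joint density of $\la X,u\ra$ and $\la X,u'\ra$ differs from $\varphi\otimes\varphi$ by an arbitrarily small multiple of $e^{-c(|y|+|y'|)}$ when $\eps$ is small. The expectation in \eqref{eq:poincareY} is then arbitrarily close to
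$$
(\varphi(b)-w_0\Phi(b))^2=0 .
$$
All other pairs have mass at most $3e^{-cn}$, and for them the expectation is at most $Cn^6$. For any prescribed $\eta'>0$ and small $\eps$, we obtain
$$
\E_X|Y(X)|^2\leq\eta'\iint\la u,u'\ra^2\,\dd\pi'\,\dd\pi'+Cn^{-3}.
$$
Multiplying by $4/\omega_0^2$, taking expectations and summing over $j$ proves (a).

(b) Since $a\in\cA$ and $a=e-g$, projection onto $\cA$ and \eqref{eq:orthogonal} give $|a|\leq|e|+\omega^{-1}$. The linear part of the affine map $X_j\mapsto a_j$ is $-B_0$, where
$$
B_0=\frac{\cS}{n\cV}\int w\,uu^T\,\dd\pi .
$$
By \eqref{eq:inradius}, $|a|^2\geq N\omega^2\|B_0\|_\HS^2$. On the intersection of $\cE$ with the event of Theorem \ref{thm:surface}, we have $n\cV/\cS=\int h\,\dd\pi\leq b+2$. Hence
$$
\|B_0\|_\HS^2\geq\frac{w_0^2}{4(b+2)^2}\Big(\iint\la u,u'\ra^2\,\dd\pi\,\dd\pi-2e^{-cn}\Big).
$$
On this event, therefore, $N\iint\la u,u'\ra^2\,\dd\pi\,\dd\pi\leq C(1+|e|^2)$. The complement has exponentially small probability, and (b) follows.
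\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}(a)]
Lemma \ref{lem:cavity} holds for every sequence of sample sizes asymptotic to $n/\alpha$, with constants that do not depend on the sequence. Hence it holds uniformly over the sample sizes $N'\in[N-\sqrt n,N]$. Choosing $\eta$ small and combining its two parts gives
$$
q_{N'}\leq\frac Cn+\frac12\,q_{N'-1}.
$$
We iterate this inequality, starting from the trivial bound $q\leq1$, and find $q_{N-1}\leq C/n$. Part (a) of the lemma, now with arbitrary $\eta$, shows that $\E|\nabla R|^2\to0$.

When the other points are in general position, $R$ is a locally Lipschitz function of $X_j$ on all of $\R^n$. The Efron--Stein inequality and (P) give $\Var R\leq\kappa\,\E|\nabla R|^2\to0$.
\end{proof}

\section{The central limit theorem}

It remains to find the limit law of $L=\log\det M$. Central limit theorems for spectral statistics of sample covariance matrices are classical when the coordinates are independent \cite{BS}; see \cite{GLPP} for a class of vectors with dependent coordinates. We give a direct proof for $\cP_n(\kappa)$ by Lindeberg's replacement method, in the spirit of \cite{Chatterjee}. We view $\bc_4$ as a bilinear form on $n\times n$ matrices. For symmetric $D$,
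\begin{equation}\label{eq:quadratic}
\Var\la DX,X\ra=2\|D\|_\HS^2+\bc_4(D,D),\qquad\text{so that}\quad\bc_4(I,I)=n(\beta_n-2).
\end{equation}

\begin{lemma}\label{lem:resolvent}
Let the points $X_i$ be independent, each with distribution $\mu_n$ or standard Gaussian. Put $A=M^{-1}$, and let $A_0$ be its upper left $n\times n$ block. Uniformly in the choice of the distributions,
$$
\E\Big|\tr A-\frac\alpha{1-\alpha}\Big|^2\to0,\qquad\E\Big|\bc_4(A_0,A_0)-\frac{\alpha^2}{(1-\alpha)^2}\,\frac{\beta_n-2}n\Big|=o(1/n).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:inradius}, $\E\|A\|_\op^p\leq C_pn^{-p}$ for every $p$. For symmetric $D$, the squared gradient of $\tr(DA)$ with respect to all points is at most $4\tr(ADADA)$. Therefore
\begin{equation}\label{eq:varA}
\Var\tr(DA)\leq Cn^{-3}\|D\|_\HS^2 .
\end{equation}

Let $A_i$ be the inverse formed without $X_i$, and put $\rho_i=\la A_i\hat X_i,\hat X_i\ra$. By the Sherman--Morrison formula, $A\hat X_i=A_i\hat X_i/(1+\rho_i)$ and $0\preceq\E(A_i-A)\preceq\E A_i^2\preceq Cn^{-2}I$. Together with \eqref{eq:Lp} and \eqref{eq:varA}, this gives $\|\rho_i-\E\tr A\|_2=O(n^{-1/2})$. By H\"older's inequality,
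$$
I=\sum_{i=1}^N\E\frac{A_i\hat X_i\hat X_i^T}{1+\rho_i}=\frac{N\,\E A}{1+\E\tr A}+O(n^{-1/2})
$$
in operator norm. Taking the trace gives $\E\tr A\to\alpha/(1-\alpha)$, and the first claim follows from \eqref{eq:varA}. We also obtain $\|\E A_0-\frac\alpha{(1-\alpha)n}I\|_\HS=o(n^{-1/2})$.

By Lemma \ref{lem:cumulants}, the form $\bc_4$ has operator norm $O(1)$ and Hilbert--Schmidt norm $O(\sqrt n)$. Its rank is at most $n^2$, so its trace norm is $O(n^{3/2})$. For $\tilde A=A_0-\E A_0$, the spectral decomposition of $\bc_4$ and \eqref{eq:varA} give $\E|\bc_4(\tilde A,\tilde A)|=O(n^{-3/2})$ and $\E|\bc_4(\E A_0,\tilde A)|=O(n^{-2})$. Finally, $\bc_4(\E A_0,\E A_0)$ has the asserted value by \eqref{eq:quadratic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Passing to subsequences, we may assume that $\beta_n\to\beta$. Fix $\xi\in\R$. Let $\chi_j=\E e^{\ii\xi L}$ when the first $j$ points have distribution $\mu_n$ and the others are Gaussian.

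Let $L'$ and $A$ be the log-determinant and the inverse of $M$ formed without the $j$th point $x$. Then $L=L'+\log(1+\rho)$, where $\rho=\la A\hat x,\hat x\ra$. For either distribution of $x$, the conditional mean of $\rho$ is $\tr A$, and $\|\rho-\tr A\|_3=O(n^{-1/2})$ by \eqref{eq:Lp}.

By \eqref{eq:quadratic}, the conditional variances of $\rho$ under the two distributions differ by $\bc_4(A_0,A_0)$, up to an error $O(n^{-3/2})$ in $L^1$. Indeed, the part of $\rho$ that is linear in $x$ has $L^2$-norm $O(1/n)$, while its centred quadratic part has $L^2$-norm $O(n^{-1/2})$. Expanding $(1+\rho)^{\ii\xi}$ to second order around $\tr A$ gives
$$
\chi_j-\chi_{j-1}=-\frac{\xi^2+\ii\xi}2\,\E\Big[e^{\ii\xi L'}(1+\tr A)^{\ii\xi}\,\frac{\bc_4(A_0,A_0)}{(1+\tr A)^2}\Big]+O(n^{-3/2}).
$$
The same expansion gives $\E[e^{\ii\xi L'}(1+\tr A)^{\ii\xi}]=\chi_{j-1}+O(1/n)$. By Lemma \ref{lem:resolvent}, uniformly in $j$,
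$$
\chi_j=\Big(1-\frac{\xi^2+\ii\xi}2\cdot\frac{\alpha^2(\beta-2)}n\Big)\chi_{j-1}+o(1/n).
$$
Consequently,
\begin{equation}\label{eq:lindeberg}
\chi_N=\exp\big(-\tfrac12(\xi^2+\ii\xi)\,\alpha(\beta-2)\big)\,\chi_0+o(1).
\end{equation}

For Gaussian points, $\det M/N$ is distributed as a product of independent chi-square variables with $N-n,\ldots,N-1$ degrees of freedom. The centred logarithm of this product converges to $\cN(0,2\log\frac1{1-\alpha})$, by Lyapunov's theorem or by \cite{GKT}. By \eqref{eq:lindeberg}, for points with distribution $\mu_n$ a deterministic shift of $L$ converges to a normal law with variance
$$
2\log\frac1{1-\alpha}+\alpha(\beta-2)=4\lim\sigma_n^2 .
$$
Moreover, \eqref{eq:Lp}, \eqref{eq:orthogonal} and Lemma \ref{lem:inradius} give $\|L-\E L\|_4\leq C$. Hence we may centre $L$ at its mean, and its variance converges as well. Finally,
$$
\log\cV-\E\log\cV=\tfrac12(L-\E L)+(R-\E R),
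$$
and the last term tends to zero in $L^2$ by Theorem \ref{thm:det}(a).
\end{proof}

\end{document}
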